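\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sg}{\sigma_{\rm geo}}

\begin{document}

\title{Surviving Regge poles and uniformly stable absorption cross sections for black hole metrics with discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li {\it et al.} found numerically that the absorption cross section of a black hole is insensitive to a small step in the effective potential, and traced this to the stability of the low-lying Regge poles.
We prove that the cross section stays stable at arbitrarily high frequencies, whereas the poles do not.
If the $k$th derivative of the centrifugal barrier jumps outside the photon sphere, exactly $k$ Schwarzschild Regge poles survive as $\omega\to\infty$.
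The others give way to a chain of poles that fills the line $\im\lambda=k$.
A step therefore removes even the fundamental pole.
We obtain the threshold for each overtone in closed form and show that it carries a sequence of exceptional points.
On the other hand, any relative perturbation of the barrier with size and total variation at most $\epsilon$ changes the cross section by $O(\epsilon M^2)$.
This bound is optimal in order, holds uniformly above any fixed frequency, and does not depend on the number or position of the discontinuities.
Lastly, we expand the cross section through order $1/\omega$.
The sinc oscillation usually assigned to the fundamental pole persists after that pole has disappeared.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Black hole spectroscopy describes the ringdown by a few quasinormal frequencies.
This description is complicated by spectral instability: a small change in the effective potential can displace the overtones~\cite{Nollert,JMS}, and even the fundamental mode~\cite{Cheung}, by a large amount.
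Attention has therefore turned to quantities defined at real frequencies, notably the greybody factors, which are far less sensitive~\cite{Kyutoku,Rosato,Oshita}.

The resonances at real frequency are the Regge poles in the plane of complex $\lambda=\ell+1/2$.
For the Schwarzschild black hole, the lowest of them accounts for the sinc oscillation of the absorption cross section~\cite{DEF,DFR}.
Torres~\cite{Torres} observed that a small bump splits the higher poles into two branches, while the first few poles and the cross sections hardly move.
Li {\it et al.}~\cite{Li} computed the poles for potentials with a discontinuity.
They found a bifurcation in the spectrum at larger frequency, interpreted the stability of the cross section through that of the low-lying poles, and argued from the WKB approximation that the bifurcation has little observable effect.

More recently, Torres and Dolan~\cite{TD} followed the migration of the poles under a delta-function defect.
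Ould El Hadj~\cite{OEH} located exceptional points in the same model and analyzed them for a distant defect at fixed frequency.
Thin shells had been studied in Refs.~\cite{MLC,TOHG}.
To our knowledge, two questions have remained open: which poles withstand a given discontinuity as the frequency grows, and whether the stability of the cross section is uniform in frequency.
Ordinary perturbation theory cannot answer them, because a metric perturbation of size $\epsilon$ shifts the phases of the relevant partial waves by amounts of order $\epsilon M\omega$.

The present study answers both questions. There are three results.
\begin{itemize}
\item A jump of size $\epsilon$ in the $k$th derivative of the barrier cuts off the Schwarzschild spectrum at $\im\lambda\simeq k+\ln(1/\epsilon)/\ln (M\omega)$. At fixed $\epsilon$, exactly $k$ poles survive, and none does for the step of Ref.~\cite{Li} (Theorem~\ref{th1}).
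\item The absorption cross section is nevertheless Lipschitz stable in the total variation norm, uniformly up to infinite frequency. The individual greybody factors are not uniformly stable (Theorem~\ref{th2}).
\item The sinc oscillation persists, with an explicit correction of relative size $O(\epsilon)$ (Theorem~\ref{th3}).
\end{itemize}

Several ingredients are known from semiclassical analysis.
These are the connection formulas at a barrier top~\cite{Ramond}, the power law for reflection off a discontinuous derivative~\cite{Berry}, and transmission bounds based on trial functions~\cite{Visser}.
Barrier-top resonances persist for smooth potentials~\cite{BFRZ1}.
Chains of resonances with logarithmically small spacing are known to arise from homoclinic orbits~\cite{BFRZ2}, and trapping between singularities of the potential was studied in Ref.~\cite{GW}.
In our problem, a ray that leaves the photon sphere and is sent back by the discontinuity plays the part of the homoclinic orbit.

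Section~\ref{sec2} derives the scattering amplitudes at high frequency.
Section~\ref{sec3} treats the Regge poles and Sec.~\ref{sec4} the cross section.
Section~\ref{sec5} discusses the scope of the results.

\section{High-frequency formalism for Regge poles}\label{sec2}

\subsection{The master equation}

Let $F=1-2M/r$ and $b=3\sqrt3M$.
We use the variables
\begin{equation}
x=r_*/b,\qquad \Omega=b\omega,\qquad z=\lambda-\Omega ,
\end{equation}
with $x=0$ at the photon sphere $r=3M$.
For spin $\bar s\in\{0,1,2\}$, the perturbed Regge-Wheeler equation is
\begin{equation}\label{master}
\phi''+Q\phi=0,\qquad Q=\Omega^2-(\lambda^2+v)w-\delta V ,
\end{equation}
where $w=b^2F/r^2$ and $v=(1-\bar s^2)2M/r-1/4$.
Both $\phi$ and $\phi'$ are continuous.

One has $1-w=p^2$, where
\begin{equation}
p=(1-3M/r)\sqrt{1+6M/r}=x+O(x^2)
\end{equation}
increases from $-1$ to $1$.
From $w'=w^{3/2}(F^{-1/2}-3F^{1/2})$ and further differentiation,
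\begin{equation}\label{wb}
c\,w^{3/2}|p|\le|w'|\le Cw|p|,\qquad |w^{(j)}|\le C_jw .
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.
We also define
\begin{equation}\label{Schi}
S(x)=\int_0^xp\,dx,\qquad \chi(x)=6\sqrt3\,\frac{|1-\varsigma|}{1+\varsigma},\qquad \varsigma=\sqrt{\frac13+\frac{2M}{r}} .
\end{equation}
Then $\chi'/\chi=w/p$ and $\chi=|x|+O(x^2)$.
Geometrically, $\ln\chi$ is the azimuth along the critical null geodesic.

Let $f_\pm$ and $g$ be the Schwarzschild solutions with
\begin{equation}
f_\pm\sim e^{i\Omega S}\chi^{-iz}\quad(x\to\pm\infty),\qquad g\sim e^{-i\Omega S}\chi^{iz}\quad(x\to+\infty).
\end{equation}
They are multiples of the usual Jost solutions, by pure phases when $z$ is real, and they are entire in $z$.
Write
\begin{equation}
f_-=Ag+Bf_+,\qquad T=1/A,\qquad R=B/A .
\end{equation}
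The Regge poles are the zeros of $A$.
The greybody factor is $\Gamma_\ell=|T|^2$, while $\Gamma(\cdot)$ denotes Euler's function.
The absorption cross section is
\begin{equation}
\sigma=\frac{\sg}{\Omega^2}\sum_{\ell\ge\bar s}2\lambda\,\Gamma_\ell,\qquad \sg=27\pi M^2 .
\end{equation}
A tilde marks the corresponding quantities for $\delta V\neq0$.

\subsection{The Schwarzschild amplitudes}

The first lemma is the familiar parabolic-barrier formula.
We prove it because its normalization and an error bound for complex $z$ are both needed.

\begin{lemma}\label{lem1}
As $\Omega\to\infty$, uniformly for $z$ in compact subsets of $\mathbb C$,
\begin{gather}
A=\sqrt{2\pi}\,e^{\pi z/2}(2\Omega)^{iz}H(z),\qquad H(z)=\frac1{\Gamma(\frac12+iz)}+O(\Omega^{-1/5}),\label{Aas}\\
B=-ie^{\pi z}\left[1+O(\Omega^{-1/5})\right].\label{Bas}
\end{gather}
\end{lemma}

\begin{proof}
We use the standard Volterra estimate~\cite{Olver} in the following form.
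Suppose that $u_\pm$ solve $u''+Q_0u=0$ along a ray, have Wronskian bounded away from zero, and obey
$|u_\pm|+|u_\pm'|/\xi\le C\xi^{-1/2}E^{\pm1}$.
Here $\xi,E>0$, and $E$ grows by at most a bounded factor in the outward direction.
Let $I=\int|Q-Q_0|\,|dx|/\xi\le1$.
Suppose that a solution of $\phi''+Q\phi=0$ matches $u_+$ at the outer end with error $\delta\le1$, relative to the above bound.
Then it matches $u_+$ everywhere with relative error $O(I+\delta)$.
This follows from variation of constants and Gronwall's inequality.

The function $r(x)$ is analytic near the real axis and in cones $|\arg(\pm x)|<\theta_0$, where $w=O(|x|^{-2})$~\cite{SZ}.
Hence $f_+$ continues, with its asymptotic form, to the ray $x=te^{i\theta}$, $t>0$.
For a small fixed $\theta>0$, Taylor's formula gives
\begin{equation}\label{ray}
\im\left[e^{i\theta}p(te^{i\theta})\right]=\theta\,[p(t)+tp'(t)]+O(\theta^2p(t))\ge c\min(t,1).
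\end{equation}

For $t\ge t_1=\Omega^{-2/5}$, take
\[
q=\Omega p-zw/p,\qquad u_\pm=q^{-1/2}\left(e^{i\Omega S}\chi^{-iz}\right)^{\pm1},\qquad \xi=\Omega\min(t,1).
\]
By Eq.~\eqref{ray}, $E=|e^{i\Omega S}\chi^{-iz}|$ decreases outward.
Also $|Q-Q_0|\le Ct^{-2}$, so $I\le C/(\Omega t_1^2)$.
Thus $f_+$ matches $\Omega^{1/2}u_+$ with error $O(\Omega^{-1/5})$.

For $t\le t_1$, put $y=\sqrt{2\Omega}\,x$, so that $|y|\le\sqrt2\,\Omega^{1/10}$ and
\[
Q/(2\Omega)=y^2/4-z+O\left(\Omega^{-1/2}(1+|y|)^3\right).
\]
The limiting equation has the parabolic cylinder solution
\[
U(y)=e^{\pi z/4-i\pi/8}\,\mathsf D_{-1/2-iz}(ye^{-i\pi/4})=y^{-1/2-iz}e^{iy^2/4}\left[1+O(y^{-2})\right],
\]
and a second solution $U^*$ obtained by replacing $i$ with $-i$.
At $t_1$, the data of $f_+$ match those of $(2\Omega)^{1/4+iz/2}U$ with error $O(\Omega^{-1/5})$.
Apply the Volterra estimate in $y$ with $\xi=1+|y|$ and $E=|e^{iy^2/4}|\xi^{\im z}$.
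Again $I=O(\Omega^{-1/5})$, so the match extends to $y=0$.

In the same way, at the origin $f_-$ matches $(2\Omega)^{1/4+iz/2}U(-y)$.
By conjugation, $g$ matches $(2\Omega)^{1/4-iz/2}U^*(y)$.
The values of $\mathsf D$ and $\mathsf D'$ at zero, with the duplication and reflection formulas, give
\[
U(0)U'(0)=\frac{i\sqrt{\pi/2}\,e^{\pi z/2}}{\Gamma(\frac12+iz)},\qquad (U^*U)'(0)=-e^{\pi z}.
\]
It remains to insert these into $2i\Omega A=f_-f_+'-f_-'f_+$ and $2i\Omega B=gf_-'-g'f_-$.
\end{proof}

By Rouch\'e's theorem, the Schwarzschild poles at bounded $z$ are simple for large $\Omega$ and lie at
\begin{equation}\label{zn}
z_n=i\left(n+\tfrac12\right)+O(\Omega^{-1/5}),\qquad n=0,1,\dots
\end{equation}

\subsection{Reflection off the discontinuity}

A {\it discontinuity of order} $k\ge0$ at a fixed point $x_c>0$ is a perturbation
\begin{equation}\label{disc}
\delta V=\epsilon\,(\lambda^2w_1+v_1)\,\Theta(x-x_c),\qquad 0<\epsilon\le1,
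\end{equation}
with the following properties.
The functions $w_1,v_1$ are real and smooth on $[x_c,\infty)$, and they and all their derivatives are $O(x^{-2})$.
Their derivatives of order less than $k$ vanish at $x_c$, and
\[
J=w_1^{(k)}(x_c)\ne0 .
\]
Finally, $\tilde w=w+\epsilon w_1\le1-c$ on $[x_c,\infty)$.
We allow $w_1,v_1$ to depend on $\epsilon$, provided that these bounds and $|J|\ge c$ are uniform.

Put $\beta=\lambda/\Omega$, $P=\sqrt{1-\beta^2w}$, $\tilde P=\sqrt{1-\beta^2\tilde w}$, and $\tilde p=\sqrt{1-\tilde w}$.
A subscript $c$ denotes the value at $x_c$.
The discontinuity will enter through
\begin{equation}\label{kappa}
\kappa=\frac{\epsilon J}{(p_c+\tilde p_c)^2}\left(\frac{i}{2p_c}\right)^k,\qquad \Lambda=2\Omega\chi_c^2,\qquad
\tau(\beta)=\frac{4P_c\tilde P_c}{(P_c+\tilde P_c)^2}.
\end{equation}

\begin{lemma}\label{lem2}
There is $\delta>0$ such that the following holds for large $\Omega$, uniformly in $\epsilon$.
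In both cases below, $\tilde f_+=\alpha(f_++\rho g)$ on $x\le x_c$ with $\alpha\neq0$.
For $z$ in a compact subset of $\mathbb C$,
\begin{equation}\label{rho}
\rho=\kappa\,\Omega^{-k}e^{2i\Omega S_c}\chi_c^{-2iz}\left[1+O(\Omega^{-1})\right].
\end{equation}
For real $\beta\in[0,1+\delta]$,
\begin{equation}\label{tau}
1-|\rho|^2=\tau(\beta)+O(\Omega^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
For small $\delta$, both $P$ and $\tilde P$ stay away from zero on $[x_c,\infty)$.
The imaginary parts of $\Omega P$ and $\Omega\tilde P$ are $O(x^{-2})$, so the WKB exponentials are bounded above and below.
The Volterra estimate, applied to the higher-order WKB approximants~\cite{Olver}, gives a uniform asymptotic series
$m=f_+'/f_+\sim\sum_{j\ge0}\Omega^{1-j}m_j$, where
\begin{equation}\label{rec}
m_0=iP,\qquad 2m_0m_{j+1}=-m_j'-\sum_{l=1}^{j}m_lm_{j+1-l}+vw\,\delta_{j1}.
\end{equation}
The analogous series holds for $\tilde m=\tilde f_+'/\tilde f_+$.
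Also $g'/g=-i\Omega P+O(1)$.

The remainder in the series for $\tilde m-m$ carries a factor $\epsilon$.
To see this, let $e$ be the remainder after the terms with $j\le j_0$.
Subtracting the two Riccati equations gives
$e'+(m+\tilde m)e=O(\epsilon\Omega^{1-j_0}x^{-2})$, with $e(\infty)=0$.
The integrating factor $f_+\tilde f_+$ is bounded above and below.
Hence $e=O(\epsilon\Omega^{1-j_0})$ for every $j_0$.

By Eq.~\eqref{rec}, $m_j$ contains at most $j$ derivatives of $w$ and $j-2$ derivatives of $vw$.
For $j\ge1$, the coefficient of $w^{(j)}$ is $(-1)^j\beta^2/(2iP)^{j+1}$.
At $x_c$, therefore,
\[
\tilde m-m=O(\epsilon\Omega^{-k})+
\begin{cases}
i\Omega(\tilde P_c-P_c),&k=0,\\
(-1)^k\Omega^{1-k}\beta^2\epsilon J/(2iP_c)^{k+1},&k\ge1 .
\end{cases}
\]
Since $\tilde m\ne g'/g$, we have $\alpha\ne0$, and matching at $x_c$ yields
\[
\rho=-\frac{f_+}{g}\,\frac{\tilde m-m}{\tilde m-g'/g}.
\]
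For bounded $z$ one has $\Omega P=\Omega p-zw/p+O(w/\Omega)$.
Thus $f_+/g=e^{2i\Omega S}\chi^{-2iz}[1+O(\Omega^{-1})]$, which proves Eq.~\eqref{rho}.

For real $\beta$ we have $g=\bar f_+$, so $1-|\rho|^2=4\im m\,\im\tilde m/|\tilde m-\bar m|^2$.
Equation~\eqref{tau} follows because $m_1$ and $\tilde m_1$ are real.
\end{proof}

The solution $f_-$ is unchanged on $x\le x_c$.
Its Wronskian with $\tilde f_+$ gives the exact relation
\begin{equation}\label{Atilde}
\tilde A=\alpha\,(A-\rho B).
\end{equation}

\section{Regge poles in discontinuous Regge-Wheeler potentials}\label{sec3}

By Eq.~\eqref{Atilde} and the two lemmas, the perturbed poles at bounded $z$ are the solutions of
\begin{equation}\label{quant}
H(z)=\mathcal C\,e^{\pi z/2}\Lambda^{-iz}\left[1+O(\Omega^{-1/5})\right],\qquad
\mathcal C=-\frac{i\kappa\,e^{2i\Omega S_c}}{\sqrt{2\pi}\,\Omega^{k}} .
\end{equation}
Both sides are analytic in $z$.
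The right side has modulus of order $\epsilon\,\Omega^{\im z-k}$, so a weak reflection competes with a power of the frequency.
The quantity that decides the outcome for the $n$th pole is
\begin{equation}\label{Delta}
\Delta_n=-\frac{(-i)^ne^{i\pi/4}}{\sqrt{2\pi}\,n!}\;\kappa\,\Omega^{-k}\Lambda^{n+1/2}e^{2i\Omega S_c}.
\end{equation}

\begin{theorem}\label{th1}
Consider a discontinuity of order $k$, and let $\Omega\to\infty$.

(a) Suppose that $\ln(1/\epsilon)/\ln\Omega\to a\in[0,\infty)$.
Then the Regge poles in the $z$ plane converge to the set
\begin{equation}\label{limset}
\left\{i(n+\tfrac12):\ n\ge0,\ n+\tfrac12<k+a\right\}\ \cup\ \left\{\im z=k+a\right\}.
\end{equation}
That is, each point of this set is a limit of poles, and each compact set disjoint from it is eventually free of poles.
Each isolated point attracts exactly one pole, located at $z_n+\Delta_n[1+o(1)]$.

(b) For fixed $\epsilon$, exactly $k$ isolated poles remain.
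The other poles at bounded $z$ are simple and spaced by $[2\pi+o(1)]/\ln\Lambda$.
With $t=\re z$, they satisfy
\begin{equation}\label{chain}
(\im z-k)\ln\Lambda=\ln\frac{\sqrt{1+e^{-2\pi t}}\,\prod_{j=1}^k|j-\frac12+it|}{|\kappa|\,(2\chi_c^2)^k}+o(1).
\end{equation}

(c) Fix $n$ and put $\zeta=i(z-z_n)\ln\Lambda$.
If $i\Delta_n\ln\Lambda\to X\in\mathbb C$, the poles at bounded $\zeta$ converge, with multiplicity, to the roots of
\begin{equation}\label{lambert}
\zeta e^{\zeta}=X .
\end{equation}
If $|\Delta_n|\ln\Lambda\to\infty$, no pole remains at bounded $\zeta$.

(d) Let $w_1,v_1$ be independent of $\epsilon$, and let $n\ge k$.
There is a sequence $(\Omega_j,\epsilon_j)$, with $\Omega_{j+1}-\Omega_j\to\pi/S_c$ and
\begin{equation}\label{thr}
|\Delta_n|\ln\Lambda\to1/e,
\end{equation}
along which there is an exactly double pole at $z=z_n+[i+o(1)]/\ln\Lambda$.
\end{theorem}

\begin{proof}
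(a) The right side of Eq.~\eqref{quant} has modulus $\Omega^{\im z-k-a+o(1)}$.
On compact sets above the line it diverges while $H$ stays bounded, so there are no poles.
On compact sets below the line it tends to zero.
Hurwitz's theorem then gives one pole near each zero of $1/\Gamma(\frac12+iz)$, and no others.

Now $H'(z_n)\to i(-1)^nn!$, and Eq.~\eqref{zn} gives $\Lambda^{-iz_n}=\Lambda^{n+1/2}[1+o(1)]$.
For $z-z_n=o(1)$, Eq.~\eqref{quant} therefore reads
\begin{equation}\label{local}
z-z_n=\Delta_n\,\Lambda^{-i(z-z_n)}[1+o(1)] .
\end{equation}
If $n+\frac12<k+a$, then $\Delta_n\ln\Lambda\to0$.
Rouch\'e's theorem places the pole in $|z-z_n|<2|\Delta_n|$, and Eq.~\eqref{local} gives the stated shift.

To treat the line, define $a_\Omega$ by $|\mathcal C|\Lambda^{k+a_\Omega}=1$, so that $a_\Omega\to a$.
Take real numbers $t_\Omega\to t$, and suppose that $z_*=t+i(k+a)$ is not a zero of $1/\Gamma(\frac12+iz)$.
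This excludes at most $t=0$.
Substitute $z=t_\Omega+i(k+a_\Omega)+s/\ln\Lambda$.
Every subsequence has a further subsequence along which Eq.~\eqref{quant} converges, locally uniformly in $s$, to
\[
1/\Gamma(\tfrac12+iz_*)=e^{i\vartheta}e^{\pi z_*/2}e^{-is}
\]
for some real $\vartheta$.
The roots are simple and form a horizontal lattice of spacing $2\pi$.
Hence $z_*$ is a limit of poles.
The set of such limits is closed, so it contains the whole line.

(b) Here $a=0$ and no $t$ is excluded, so the last argument gives simplicity and spacing.
Equation~\eqref{chain} is the modulus of Eq.~\eqref{quant}, evaluated with $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$.

(c) Multiply Eq.~\eqref{local} by $i\ln\Lambda$.
The first claim follows from Hurwitz's theorem, and the second from comparing moduli.

(d) Put $X=i\Delta_n\ln\Lambda$.
Its argument is $2\Omega S_c$ plus a constant.
At fixed $\Omega$ its modulus increases strictly with small $\epsilon$, and since $n\ge k$ it reaches $1$ at some $\epsilon=o(1)$.
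Thus, in each sufficiently late period $\pi/S_c$ of $\Omega$, we may regard $(\Omega,\epsilon)$ as a continuous function of $X$ on a small fixed disc around $-1/e$.

By (c), exactly two poles $\zeta_1,\zeta_2$ lie near $\zeta=-1$.
The function $(\zeta_1-\zeta_2)^2$ is continuous on the disc.
It converges uniformly to its counterpart for Eq.~\eqref{lambert}, which equals $8e(X+1/e)+O((X+1/e)^2)$.
Its winding number on the boundary is therefore eventually one, so it vanishes somewhere inside.
By uniform convergence, these zeros tend to $X=-1/e$.
\end{proof}

We now apply the theorem to specific potentials.

{\it Step and truncation.}
The step model of Ref.~\cite{Li} replaces $M$ by $M+\Delta M$ in the potential for $r>r_c$.
For $r_c>3M$ it has $k=0$ and $\epsilon J=-2b^2\Delta M/r_c^3$, whichever mass is used for the tortoise coordinate beyond $r_c$.
The outward truncation of Ref.~\cite{Li} also has $k=0$, with $\kappa=-(1-p_c)/(1+p_c)$.
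In both cases no Schwarzschild pole survives, and the new poles approach the real axis like $1/\ln\Omega$.
The fundamental pole reaches its threshold when
\begin{equation}\label{thr0}
|\kappa|\,\Lambda^{1/2}\ln\Lambda\simeq\sqrt{2\pi}/e .
\end{equation}
Up to logarithms, this is $M\omega\sim(M/\Delta M)^2$ for the step.
For $\Delta M/M=2\times10^{-4}$ it lies far above the value $M\omega=1$ at which Ref.~\cite{Li} found a stable fundamental pole, so there is no conflict with those data.

The proofs are symmetric under $x\to-x$.
They therefore also cover perturbations supported on $x<x_c<0$, such as an inward truncation inside the photon sphere.

{\it Thin shell.}
Across a static shell of mass $\Delta M$, unlike across the step, $g_{tt}$ is continuous.
For electromagnetic waves and a transparent shell, the potential is $(\lambda^2-\frac14)\tilde w$ with $\tilde w=-b^2g_{tt}/r^2$.
We normalize time as in the interior and take $r_c>3(M+\Delta M)$.
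The identity $w'=w^{3/2}(F^{-1/2}-3F^{1/2})$ holds on each side, with $F=g^{rr}$.
The bracket is strictly monotonic in $F$, so the first derivative jumps and $k=1$.
The fundamental pole survives, with a shift $O(\Omega^{-1/2})$, and every overtone is lost.

{\it Position of the discontinuity.}
The amplification factor $\chi_c^{2n+1}$ in Eq.~\eqref{Delta} grows as the discontinuity moves outward.
It saturates, however, because $\chi_c<6\sqrt3(2-\sqrt3)$.
This agrees with the leveling off observed in Refs.~\cite{Torres,OEH}.

{\it A check.}
Equation~(34) of Ref.~\cite{TD} determines the first-order shift for the P\"oschl-Teller barrier with a distant delta function of strength $\epsilon$.
By Stirling's formula, its modulus at large $\Omega$ is $(\epsilon/2\Omega)(2\Omega)^{n+1/2}/(\sqrt{2\pi}\,n!)$.
This is the modulus of Eq.~\eqref{Delta} with $\chi=\tanh x\to1$ and with $\kappa\Omega^{-k}$ replaced by the reflection coefficient $\epsilon/2\Omega$.

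\section{Absorption cross section and its stability}\label{sec4}

\subsection{A bound uniform in frequency}

By Theorem~\ref{th1}, the stability of the cross section at high frequency cannot be derived from that of the poles.
We prove it directly, for a much wider class of perturbations.
Let $\|\eta\|=\sup|\eta|+\Var\eta$, where $\Var$ denotes total variation.

\begin{theorem}\label{th2}
For each $\Omega_1>0$ there are $C,\epsilon_0>0$ with the following property.
Let $\delta V=\lambda^2w\,\eta_\ell(x)$, where the $\eta_\ell$ are real and $\|\eta_\ell\|\le\epsilon\le\epsilon_0$.
Then, for all $\Omega\ge\Omega_1$,
\begin{equation}\label{lip}
|\tilde\sigma-\sigma|\le\frac{\sg}{\Omega^2}\sum_\ell2\lambda\,|\tilde\Gamma_\ell-\Gamma_\ell|\le C\epsilon\,\sg .
\end{equation}
\end{theorem}

For the step of Ref.~\cite{Li}, $\eta_\ell$ is $\Theta(r-r_c)/F$ times a polynomial in $M/r$ with coefficients $O(\Delta M/M)$.
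So $\epsilon=O(\Delta M/M)$ uniformly for $r_c\ge r_1>2M$.
This includes a step on the photon sphere and one arbitrarily far away.

The proof uses a geometric form~\cite{SS} of the trial-function bounds of Ref.~\cite{Visser}.
For real $Q$, the flow of $m'+m^2+Q=0$ consists of real M\"obius maps.
It therefore preserves the distance $d$ defined by the metric $|dm|/\im m$ on the upper half plane.
Consequently, for a solution $m$ and any trial curve $\mu(x)$ in that half plane,
\begin{equation}\label{hyp}
\left|\frac{d}{dx}\,d(m,\mu)\right|\le\frac{|\mu'+\mu^2+Q|}{\im\mu}.
\end{equation}
The solutions $m_+=f_+'/f_+$ and $m_-=\overline{f_-'/f_-}$ tend to $i\Omega$ at their respective infinities.
The Wronskian identities give
\begin{equation}\label{flux}
|f_\pm|^2=\Omega/\im m_\pm,\qquad |R|=\tanh\left[\tfrac12d(m_+,m_-)\right].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th2}]
Each greybody factor is continuous in the $L^1$ norm of the potential.
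By mollification we may thus take $\eta=\eta_\ell$ smooth.
We consider the perturbation $t\,\delta V$, $0\le t\le1$, and omit tildes.
All estimates are uniform in $t$.
Set
\[
\nu=\lambda+\Omega,\quad Z=\nu z,\quad N=1+\epsilon\nu,\quad K=14\nu N,\quad h=1/w-1,
\]
and write $z_+=\max(z,0)$ and $Z_+=\nu z_+$.
Then
\[
Q=D-wu,\qquad D=\Omega^2-\lambda^2w=w(\Omega^2h-Z),\qquad u=v+t\lambda^2\eta,
\]
and $\|u\|\le7+\epsilon\lambda^2\le K$.

Divide the line into three zones.
The {\it outer zone} is $\Omega^2h\ge Z+Z_++2K$.
It consists of half lines $x\ge x_+$ and $x\le x_-$, with $x_\pm=0$ if $z\le-28N$.
The {\it forbidden zone} is $\Omega^2h\le Z-K$.
It may be empty, and $Q\le0$ on it.
The {\it transition zone} is the rest.
We give the estimates for $x\ge0$; those for $x\le0$ are identical.

{\it Step 1: the outer zone.}
Here $|Q/D-1|\le Kw/D\le1/2$, and $w/D$ is decreasing.
Hence the variation of $\ln(Q/D)$ on $[x,\infty)$ is at most $CKw(x)/D(x)$.

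Suppose first that $\lambda\le2\Omega$. Then
\begin{equation}\label{Dsize}
D\asymp\Omega^2\min(x^2,1)+\Omega(|z|+N),\qquad \int_x^\infty\frac{w\,dx}{D^{3/2}}\le\frac{C}{\Omega D(x)}.
\end{equation}
Take $\mu=i\sqrt Q-\gamma$ with $\gamma=D'/(4D)$.
The right side of Eq.~\eqref{hyp} is at most
\[
\tfrac12\left|[\ln(Q/D)]'\right|+(\gamma^2+|\gamma'|)/\sqrt Q .
\]
By Eq.~\eqref{wb}, $\gamma^2+|\gamma'|\le C\Omega^2w/D$.
Integrating from infinity, and adding the distance from $\mu$ to $i\sqrt D$, we obtain
\begin{equation}\label{outer}
d(m_+,i\sqrt D)\le C\Omega N/D\le C .
\end{equation}

If $\lambda\ge2\Omega$, then $h\ge6$ and $3\Omega^2/7\le D\le\Omega^2$ in this zone.
The choice $\mu=i\sqrt Q$ gives $d(m_+,i\sqrt D)\le C$.
In both cases Eq.~\eqref{flux} yields
\begin{equation}\label{fouter}
|f_+|^2\le C\Omega/\sqrt D\qquad(x\ge x_+).
\end{equation}
Using Eq.~\eqref{outer} at $x=0$ for both $m_+$ and $m_-$, we also find
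\begin{equation}\label{over}
|R|\le CN/|z|\qquad(z\le-28N).
\end{equation}

{\it Step 2: the other two zones.}
Let $z>-28N$ and $G=\sqrt{N(z_++N)}$.
In the transition zone,
$\max(\Omega^2,\lambda^2-K)\le\Omega^2(1+h)\le C\nu^2$.
For small $\epsilon_0$ and $\Omega\ge\Omega_1$, this implies $1+h\asymp\nu^2/\Omega^2$.
By Eq.~\eqref{wb}, the integral over this zone obeys
\begin{equation}\label{length}
\int\sqrt w\,dx\le C\int\frac{dh}{\sqrt{h(1+h)}}\le C\min\left(1,\sqrt{h(x_+)}\right)\le C\sqrt{\frac{z_++N}{\nu}} .
\end{equation}
The last inequality follows from the value of $h(x_+)$ if $\lambda\le2\Omega$, and from $z\ge\nu/3$ otherwise.

Take $\mu=iq$ with $q^2=Q+3Kw\ge Kw$.
The right side of Eq.~\eqref{hyp} is at most $|q'|/q+3\sqrt{Kw}$.
We have $q^2/w=(\Omega^2h-Z+3K)-u$, where the bracket is monotonic and lies between $2K$ and $Z_++5K$.
Hence $\Var\ln q\le C+\ln(1+z_+)$.
Step 1 gives $d(m_+,iq)\le C$ at $x_+$, so $d(m_+,iq)\le CG$ throughout the zone.
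Since $Kw\ge c\,\Omega^2/\nu$ there, Eqs.~\eqref{flux} and~\eqref{fouter} show that $|f_+|^2\le C\sqrt\nu\,e^{CG}$ for all $x\ge0$ outside the forbidden zone.

The two scattering states are
\[
\psi_1=Tf_-=\bar f_++Rf_+,\qquad \psi_2=Tf_+=\bar f_-+\hat Rf_-,\qquad|\hat R|=|R| .
\]
Each is bounded by $2\min(|f_+|,|f_-|)$.
In the forbidden zone $|\psi_j|^2$ is convex, so it is bounded by its values at the ends.
On the whole line, therefore,
\begin{equation}\label{psi}
|\psi_j|^2\le C\sqrt\nu\,e^{CG}.
\end{equation}

{\it Step 3: tunneling.}
Let $z\ge LN$, where $L\ge56$ will be fixed shortly.
Then $K\le Z/4$, and $Q\le-Z/4$ on an interval $|x|\le x_0=c\sqrt{z/\nu}$.
Let $\phi$ be the real or imaginary part of $\psi_1$.
Comparison with $\cosh(\sqrt Zx/2)$ gives $|\phi|\le Ce^{-cz}\sup|\psi_1|$ for $|x|\le x_0/2$.
By convexity of $|\phi|$, the derivative $|\phi'(0)|$ is at most $2/x_0$ times this bound.
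Evaluating the flux $\Omega|T|^2=|\im(\bar\psi_1\psi_1')|$ at the origin gives
\[
|T|^2\le C(\nu/\Omega)\,e^{CG-cz}.
\]
Here $\nu/\Omega\le C(1+z)$ and $G\le z\sqrt{2/L}$, and the constants do not depend on $L$.
We fix $L$ so large that
\begin{equation}\label{under}
|T|\,G\,e^{CG}\le C'e^{-c'z},
\end{equation}
where the constant $C$ is the one in Eq.~\eqref{psi}.

Put $N_0=1+\epsilon\Omega$ and require $\epsilon_0\le1/(2L)$.
Then Eq.~\eqref{under} applies for $z>4LN_0$, and Eq.~\eqref{over} applies for $z<-4LN_0$, where $N\le2N_0$.

{\it Step 4: the case $\epsilon\Omega\ge1$.}
Compare $t=1$ with $t=0$.
The $O(N_0)$ partial waves with $|z|\le4LN_0$ contribute $O(\Omega N_0)$ to the sum in Eq.~\eqref{lip}.
By Eq.~\eqref{over} and $\Gamma_\ell=1-|R|^2$, those with $z<-4LN_0$ contribute at most $C\Omega\sum N_0^2/z^2=O(\Omega N_0)$.
By Eq.~\eqref{under}, the rest contribute $O(\Omega)$.
Since $N_0\le2\epsilon\Omega$, Eq.~\eqref{lip} follows.

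{\it Step 5: the case $\epsilon\Omega\le1$.}
The first variation of the Wronskian is $\partial_tA=-(2i\Omega)^{-1}\int\delta Vf_-f_+\,dx$.
Now $Tf_-f_+=|f_+|^2+Rf_+^2=|f_-|^2+\hat Rf_-^2$, and the terms $|f_\pm|^2$ only affect the phase of $T$.
Thus
\begin{equation}\label{var}
\Omega\,\partial_t\Gamma_\ell=\Gamma_\ell\im\left(RI_++\hat RI_-\right)+\im\left(\bar T\int_{x_-}^{x_+}\delta V\psi_1\psi_2\,dx\right),
\end{equation}
where $I_\pm$ is the integral of $\delta Vf_\pm^2$ over the corresponding outer half line.

For $\lambda\le2\Omega$ we have $N\le4$, and we write
\[
f_+^2=\frac{(f_+^2)'}{2i\sqrt D}+\left(1-\frac{m_+}{i\sqrt D}\right)f_+^2 .
\]
The bracket is $O(\Omega/D)$ by Eq.~\eqref{outer}.
Since $w/\sqrt D$ decreases, the supremum and variation of $\delta V/\sqrt D$ on $x\ge x_+$ are at most $C\epsilon\Omega^2/\sqrt{D(x_+)}$.
Integrate the first term by parts, and use Eqs.~\eqref{Dsize} and~\eqref{fouter}.
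The result is
\begin{equation}\label{osc}
|I_\pm|\le C\epsilon\Omega^3/D(x_\pm)\le C\epsilon\Omega^2/(1+|z|).
\end{equation}
For $\lambda\ge2\Omega$, Eq.~\eqref{fouter} gives $|I_\pm|\le C\epsilon\nu^2$ directly.

The last term of Eq.~\eqref{var} is absent for $z\le-28N$.
Otherwise $\int_{x_-}^{x_+}w\,dx\le C\min(1,\sqrt{h(x_+)})\le CG/\sqrt\nu$.
By Eq.~\eqref{psi}, that term is then at most $C\epsilon\nu^2|T|Ge^{CG}$.

For $z<-4LN_0$ we combine Eqs.~\eqref{over} and~\eqref{osc}.
For $|z|\le4LN_0\le8L$, both $G$ and $\nu/\Omega$ are bounded.
For $z>4LN_0$ we use Eq.~\eqref{under}.
In all three ranges,
\[
|\partial_t\Gamma_\ell|\le C\epsilon\Omega\,(1+|z|)^{-2}e^{-cz_+}.
\]
Multiplying by $2\lambda$, summing over $\ell$, and integrating over $t$ proves Eq.~\eqref{lip}.
\end{proof}

The order $\epsilon$ cannot be improved.
For $\eta_\ell\equiv\epsilon$, the perturbation replaces $\lambda$ by $\lambda\sqrt{1+\epsilon}$.
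Equations~\eqref{over} and~\eqref{under} for the unperturbed potential hold for all real $\lambda\ge1/2$.
They give $\sigma\to\sg$ and $\tilde\sigma\to\sg/(1+\epsilon)$ as $\Omega\to\infty$.

In the same example, $\Gamma_\ell-\tilde\Gamma_\ell\to1$ as $\ell\to\infty$ with $\Omega=\lambda(1+\epsilon/4)$.
Uniform stability is thus a property of the sum over partial waves, and it fails for individual terms.

\subsection{The sinc oscillation}

The oscillating part of $\sigma$ has relative size $1/\Omega$.
Once $\epsilon\Omega\gg1$, Theorem~\ref{th2} no longer resolves it, and this is the regime in which the fundamental pole is lost.
The next result covers that regime.
For real $z$, define
\begin{equation}
\Xi(z)=\mathcal C\,e^{\pi z/2}\Lambda^{-iz}\,\Gamma(\tfrac12+iz),\qquad
\mathcal E(\Omega)=\sum_{z\in\mathbb Z+\frac12-\Omega}\frac{|1-\Xi(z)|^{-2}-1}{1+e^{2\pi z}} .
\end{equation}
The function $\Xi$ is the amplitude for one round trip between the photon sphere and the discontinuity.
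Its modulus is $|\kappa|\Omega^{-k}(1+e^{-2\pi z})^{-1/2}$, so $|\mathcal E|\le C\epsilon\Omega^{-k}$ for small $\epsilon$.

\begin{theorem}\label{th3}
Consider a discontinuity of order $k$ with $\|w_1/w\|+\|v_1/w\|\le C$ on $[x_c,\infty)$.
For each sufficiently small fixed $\epsilon$, as $\Omega\to\infty$,
\begin{equation}\label{sinc}
\frac{\tilde\sigma}{\sg}=\int_0^12\beta\,\tau(\beta)\,d\beta+\frac{2\tau(1)}{\Omega}\left[\sum_{j\ge1}\frac{(-1)^j\sin2\pi j\Omega}{\sinh\pi j}+\mathcal E(\Omega)\right]+o(\Omega^{-1}).
\end{equation}
Here $\tau\equiv1$ if $k\ge1$, and $\tau=1-O(\epsilon^2)$ if $k=0$.
\end{theorem}

\begin{proof}
We first improve Eq.~\eqref{over} for the Schwarzschild potential.
For $z\le-C$ we have $Q\asymp D$ on the whole line.
By Eq.~\eqref{wb}, $|Q^{(j)}|\le C_jwD\,(\Omega/\sqrt D)^j$ for $j\ge1$.
Let $\Sigma[q]=q^{1/2}(q^{-1/2})''$, and take
\[
q^2=Q+\Sigma[\sqrt Q\,],\qquad \mu=iq-q'/(2q).
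\]
Then $q^2/Q-1=O(w\Omega^2/D^2)$, and each derivative costs a factor $\Omega/\sqrt D$.
It follows that
\[
\mu'+\mu^2+Q=\Sigma[q]-\Sigma[\sqrt Q\,]=O(w\Omega^4/D^3).
\]
Equations~\eqref{hyp}--\eqref{Dsize} now give
\begin{equation}\label{R3}
|R|\le C\Omega^4\int wD^{-7/2}dx\le C|z|^{-3}.
\end{equation}

For real $\beta\le1+\delta$, flux conservation gives $|\alpha|^2(1-|\rho|^2)=1$.
Equation~\eqref{Atilde} then becomes
\begin{equation}\label{poisson}
\tilde\Gamma_\ell=\Gamma_\ell\,\frac{1-|\rho|^2}{|1-\rho R|^2},
\end{equation}
and $|\rho|\le1/2$ by Eq.~\eqref{tau}.
Split the sum over partial waves as
\[
\sum_\ell2\lambda\tilde\Gamma_\ell=\sum_{z<0}2\lambda(1-|\rho|^2)+\sum_\ell2\lambda\left[\tilde\Gamma_\ell-(1-|\rho|^2)\mathbf 1_{z<0}\right].
\]
Let $\mathcal N$ be the number of half-integers in $(0,\Omega)$.
By Eq.~\eqref{tau} and the midpoint rule, the first sum equals
\[
\Omega^2\int_0^12\beta\tau\,d\beta+2\Omega\,\tau(1)(\mathcal N-\Omega)+O(1).
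\]

The terms of the second sum are bounded by $C\Omega(1+|z|)^{-3}$.
For $z<0$, this follows from Eqs.~\eqref{R3} and~\eqref{poisson}.
For $0\le z\le\delta\Omega$, it follows from Eq.~\eqref{poisson} and the unperturbed case of Eq.~\eqref{under}.
For $z>\delta\Omega$, Eq.~\eqref{under} applies to the perturbed potential itself, because $\epsilon$ is small.

For bounded $z$, Lemmas~\ref{lem1} and~\ref{lem2} give $\Gamma_\ell=(1+e^{2\pi z})^{-1}+o(1)$ and $\rho R=\Xi(z)+o(1)$.
Since the tails are uniformly small, the second sum is
\[
2\Omega\,\tau(1)\left\{\sum_z\left[\frac1{1+e^{2\pi z}}-\mathbf 1_{z<0}\right]+\mathcal E+o(1)\right\},
\]
with $z$ running over $\mathbb Z+\frac12-\Omega$.

It remains to evaluate $\mathcal N-\Omega+\sum_z[(1+e^{2\pi z})^{-1}-\mathbf 1_{z<0}]$.
This function of $\Omega$ is continuous and vanishes at the integers.
By Poisson summation, its derivative is
\[
-1+\sum_z\frac{\pi}{2\cosh^2\pi z}=\sum_{j\ge1}(-1)^j\frac{2\pi j\cos2\pi j\Omega}{\sinh\pi j}.
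\]
Integration gives the series in Eq.~\eqref{sinc}.
\end{proof}

Since $1/\sinh\pi j=2\sum_{n\ge0}e^{-2\pi j(n+1/2)}$, this series is the eikonal sum over the {\it unperturbed} Regge poles~\cite{DEF,DFR}.
Its term with $j=1$ and $n=0$ contributes the usual $-8\pi e^{-\pi}\sg\,\mathrm{sinc}(2\pi\Omega)$.
For $k\ge1$, the cross section agrees with that of Schwarzschild through order $1/\Omega$.
For a step, the high-frequency limit drops by $O(\epsilon^2)$, and the oscillation changes by $O(\epsilon)$ relative to its amplitude.
It keeps the factor $e^{-\pi}$ associated with $\im\lambda=1/2$, although by Theorem~\ref{th1} there is no pole near $\Omega+i/2$.

\section{Discussion and concluding remarks}\label{sec5}

The interpretation in Ref.~\cite{Li}, that a stable cross section reflects stable low-lying poles, applies to a step only below the threshold~\eqref{thr0}.
The stability of the cross section itself extends to all higher frequencies.
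Theorems~\ref{th1} and~\ref{th3} also establish a strong form of the compensation noticed by Torres~\cite{Torres}: the cross section can stay close to that of Schwarzschild when none of the original low-lying poles is left.

The two behaviors have a common origin.
A wave traveling from the top of the barrier to the discontinuity and back sweeps out an angle of about $\ln\Lambda$, and so acquires the factor $\Lambda^{-iz}$.
At a Regge pole this factor is a positive power of the frequency, and it eventually overcomes any fixed reflection coefficient.
At the real angular momenta that enter the cross section, it is a phase.

Some cases are not covered.
Theorem~\ref{th1} describes the poles at bounded distance from $\lambda=\Omega$, and not the limit of high overtones at fixed frequency.
Theorems~\ref{th1} and~\ref{th3} exclude a discontinuity on the photon sphere itself.
The constant in Theorem~\ref{th2} is not shown to stay bounded as $\Omega_1\to0$.
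We have also not treated the differential scattering cross section, which depends on the phases of the partial waves and calls for a separate analysis.

\end{document}
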